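\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\cart}{\mathbin{\square}}

\title{From Trails to Paths:\\ Linear Bounds on the Altitude of the Hypercube via Random Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The altitude $f(G)$ of a graph is the largest $\ell$ such that every ordering of its edges admits an increasing path of length $\ell$. It has been conjectured that the $d$-dimensional hypercube satisfies $f(Q_d)=d$. The best known bounds are $d/\log_2 d\le f(Q_d)\le d$, due to De Silva, Molla, Pfender, Retter and Tait (2016). We disprove the conjecture and determine the order of magnitude of $f(Q_d)$. First, we give an ordering of $Q_4$ with no increasing path of length $4$, and deduce that $f(Q_d)\le\lceil 3d/4\rceil$. The conjecture therefore holds exactly when $d\le3$. Second, we prove that $f(Q_d)\ge d/24$. More generally, every subgraph of a hypercube with average degree $d$ has altitude at least $d/24$. Both proofs resemble in outline the local-to-global method that Kirchweger, Peitl, Subercaseaux and Szeider (2025) applied to Norin's conjecture, and neither needs a computer.
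\end{abstract}

\section{Introduction}

Suppose that the edges of a graph are ranked by an adversary, and that we may only travel along edges of increasing rank. How far can we go? \citet{CK} asked this for complete graphs. If vertices may be revisited, a short argument shows that one can always take at least as many steps as the average degree \citep{GK,Winkler}. If they may not, the problem is much harder. For $K_n$, the lower bound $\Omega(\sqrt n)$ of \citet{GK} stood for over forty years before \citet{Milans} improved it and \citet{BKPSTW} reached $n^{1-o(1)}$. In the other direction, \citet{CCS} gave an ordering with no increasing path longer than $(1/2+o(1))n$.

This paper concerns the hypercube, where the question has been whether forbidding revisits costs anything at all. Our approach resembles a method developed for another problem about paths in the hypercube. To find antipodal geodesics with few color changes, \citet{KPSS}, building on \citet{Dvorak}, choose a random path whose position at each stage is uniformly distributed, cut it into chunks lying in small subcubes, and repair it locally. Uniformity bounds the expected cost by one worst-case local quantity, so a single finite fact gives a bound in every dimension. Related averaging was later used by \citet{Hollom}, and Norin's conjecture itself was proved topologically by \citet{WY}. We obtain two results.

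\begin{enumerate}
\item We find an ordering of $Q_4$ in which every increasing trail of length $4$ closes up. By forcing paths to split into chunks that lie in $4$-dimensional subcubes, we turn this fact into the bound $f(Q_d)\le\lceil 3d/4\rceil$. This refutes the conjectured value $d$ for every $d\ge4$.
\item We prove the first linear lower bound on $f(Q_d)$. We generate a random increasing trail whose position is uniform at all times, and repair it by erasing its loops. The expected cost of the repair is governed by a local quantity attached to a single vertex. We bound this quantity for all orderings and all dimensions at once, by an energy argument.
\end{enumerate}

The second item is the main work. Its local quantity cannot be attached to a subcube of fixed dimension, because the adversary may interleave the directions differently at different vertices. Where \citet{KPSS} use a finite computation, we therefore use a pair of inequalities.

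Section~\ref{sec:conj} states the conjecture and our results. Section~\ref{sec:finite} contains the finite construction and the upper bound, and Section~\ref{sec:asym} the lower bound. Section~\ref{sec:concl} lists what remains open.

\subsection{Conjectures and Contributions}\label{sec:conj}

All graphs are finite and simple. The hypercube $Q_d$ has vertex set $\{0,1\}^d$, two vertices being adjacent when they differ in one coordinate. An \emph{edge-ordering} of a graph $G$ is a listing $e_1,\dots,e_m$ of its edges. A walk is an \emph{increasing trail} if the indices of its successive edges strictly increase. It is an \emph{increasing path} if, in addition, it repeats no vertex. Length always means the number of edges. The \emph{altitude} $f(G)$ is the minimum, over all edge-orderings of $G$, of the length of a longest increasing path.

If the edges of $Q_d$ are listed one direction at a time, an increasing path uses each direction at most once. Thus $f(Q_d)\le d$. \citet{DMPRT} record the open conjecture that no ordering does better.

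\begin{conjecture}[see \citealp{DMPRT}]\label{conj:main}
For every $d$, we have $f(Q_d)=d$.
\end{conjecture}

They also proved what is, to our knowledge, the best lower bound so far, $f(Q_d)\ge d/\log_2 d$. The general bound of \citet{BKPSTW} for $n$-vertex graphs of average degree $d$ is $d/2^{O(\sqrt{\log d\log\log n})}$, which gives no improvement when $n=2^d$. Our results are the following.

\begin{theorem}\label{thm:upper}
For every $d\ge1$ we have $f(Q_d)\le\lceil 3d/4\rceil$. Conjecture~\ref{conj:main} holds for $d\le3$ and fails for every $d\ge4$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $G$ be a subgraph of a hypercube, with average degree $d$. Then every edge-ordering of $G$ has an increasing path of length at least $d/24$.
\end{theorem}

\begin{corollary}\label{cor:limit}
There is a constant $c$ with $1/24\le c\le 3/4$ such that $f(Q_d)=(c+o(1))d$.
\end{corollary}

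The bound in Theorem~\ref{thm:lower} does not depend on the dimension of the ambient cube. In this respect it resembles the theorem of \citet{LL}, by which such a graph contains a geodesic of length at least $d$. Our proof also applies to subgraphs of tori and of other products of bounded-degree graphs (Section~\ref{sec:other}).

\section{Finite Construction}\label{sec:finite}

We begin with a counterexample in dimension $4$, and then transfer it to all higher dimensions.

\subsection{An ordering of the four-dimensional cube}

Since $Q_2$ is a $4$-cycle, $Q_4$ is the Cartesian product $C_4\cart C_4$. We identify its vertices with $\mathbb Z_4^2$, adjacent vertices differing by $\pm(1,0)$ or $\pm(0,1)$. For $v=(x,y)$ put $\sigma(v)=(-1)^{x+y}$, and define
\[
\begin{aligned}
M_1(v)&=v+\sigma(v)(1,0), &\qquad M_2(v)&=v+\sigma(v)(0,1),\\
M_3(v)&=v-\sigma(v)(1,0), & M_4(v)&=v-\sigma(v)(0,1).
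\end{aligned}
\]
The sign $\sigma$ flips along every edge, so each $M_i$ is an involution and defines a perfect matching. These four matchings partition the edges, as shown in Figure~\ref{fig:q4}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[line width=5pt,cyan!35,line join=round] (1,1)--(2,1)--(2,0)--(1,0)--cycle;
\foreach \x in {0,...,3}{
  \foreach \y in {0,...,3}{
    \pgfmathtruncatemacro{\hor}{1+2*mod(\x+\y,2)}
    \pgfmathtruncatemacro{\ver}{\hor+1}
    \draw (\x,\y)--node[fill=white,inner sep=1pt,font=\scriptsize]{\hor}(\x+1,\y);
    \draw (\x,\y)--node[fill=white,inner sep=1pt,font=\scriptsize]{\ver}(\x,\y+1);
    \fill (\x,\y) circle (2pt);
  }
}
\end{tikzpicture}
\caption{The matchings $M_1,\dots,M_4$ of $Q_4$, drawn on a torus. Edges leaving at the top or right wrap around. The highlighted trail $1,2,3,4$ is closed.}
\label{fig:q4}
\end{figure}

\begin{lemma}\label{lem:q4}
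$f(Q_4)\le3$.
\end{lemma}

\begin{proof}
List the edges of $M_1$ first, then those of $M_2$, $M_3$ and $M_4$. Consecutive edges of a path share a vertex, so they lie in different matchings. An increasing path of length $4$ must therefore use $M_1,M_2,M_3,M_4$ in this order. Suppose that it starts at a vertex of sign $\sigma$. Its four steps start from vertices of signs $\sigma,-\sigma,\sigma,-\sigma$, so they are
\[
\sigma(1,0),\qquad -\sigma(0,1),\qquad -\sigma(1,0),\qquad \sigma(0,1).
\]
They sum to zero. Hence the last vertex equals the first, a contradiction.
\end{proof}

\subsection{Splitting paths into chunks}

\begin{lemma}\label{lem:subadd}
For all $a,b\ge1$, we have $f(Q_{a+b})\le f(Q_a)+f(Q_b)$.
\end{lemma}

\begin{proof}
The edges in the first $a$ directions form disjoint copies of $Q_a$, and the remaining edges form disjoint copies of $Q_b$. List the copies of $Q_a$ first and then the copies of $Q_b$, ordering each copy optimally. An increasing path consists of a chunk inside one copy of $Q_a$ followed by a chunk inside one copy of $Q_b$, either of which may be empty. Their lengths are at most $f(Q_a)$ and $f(Q_b)$.
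\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemmas~\ref{lem:q4} and~\ref{lem:subadd}, together with $f(Q_1)=1$, give
\[
f(Q_d)\le 3\lfloor d/4\rfloor+(d\bmod 4)=\lceil 3d/4\rceil .
\]
This is less than $d$ when $d\ge4$. On the other hand, every edge-ordering of $Q_d$ has an increasing trail of length $d$, by the classical argument recalled in Section~\ref{sec:asym}. In a bipartite graph, a trail of length at most $3$ is a path. Hence $f(Q_d)=d$ for $d\le3$.
\end{proof}

The upper bound is exact for $d\le5$; see Table~\ref{tab:values}. For $d=4$ this follows from $f(Q_4)\ge f(Q_3)$. For $d=5$, take an increasing trail $x_0,\dots,x_5$. The only possible coincidences are $x_0=x_4$ and $x_1=x_5$. They cannot both occur, since an edge would then repeat. So the trail contains an increasing path of length $4$.

\begin{table}[ht]
\caption{The altitude of small hypercubes.}
\label{tab:values}
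\centering
\begin{tabular}{@{}lcccccc@{}}
\toprule
$d$ & 1 & 2 & 3 & 4 & 5 & 6\\
\midrule
$f(Q_d)$ & 1 & 2 & 3 & 3 & 4 & 4 or 5\\
\bottomrule
\end{tabular}
\end{table}

\section{Asymptotic Improvement}\label{sec:asym}

Long increasing trails come from the \emph{pedestrian argument}, which \citet{Winkler} credits to Friedgut. Place one token on each vertex of $G$, go through the edges in order, and at each edge exchange the tokens on its endpoints. Every token follows an increasing trail, and the tokens make $2|E(G)|$ steps in total. Some trail is therefore at least as long as the average degree. \citet{LavrovLoh} obtained paths by cancelling any exchange that would return a token to a vertex it has already seen. \citet{DMPRT} applied this rule to the hypercube.

\begin{theorem}[\citealp{DMPRT}]
For every $d\ge2$, we have $f(Q_d)\ge d/\log_2 d$.
\end{theorem}

In their proof, each cancelled edge joins two vertices of some token's path. A set of $k$ vertices of the hypercube spans at most $\frac12k\log_2k$ edges, and this is the source of the logarithm. Since subcubes attain that bound, counting spanned edges cannot remove it.

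We proceed differently. Each exchange is performed with a small constant probability $\eps$, regardless of where the tokens have been. There is still exactly one token on every vertex, so a random token is uniformly distributed at all times. Moreover, the past and the future of a token are independent given its present position. We will show that they are usually disjoint, so that erasing loops removes only a fraction of the trail. This use of non-intersection is classical for simple random walk on high-dimensional lattices \citep{ET,Lawler}. The difficulty here is that the adversary decides which edges a token is offered.

We will need only one property of the hypercube. For $\kappa\ge1$, call a connected bipartite graph $H$ \emph{$\kappa$-thin} if, whenever vertices $b$ and $u$ are at distance $r\ge1$, at most $1+\kappa(r-1)$ neighbors of $u$ are at distance $r-1$ from $b$. In a hypercube there are exactly $r$ such neighbors, so hypercubes are $1$-thin. Theorem~\ref{thm:lower} is thus a special case of the following statement.

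\begin{theorem}\label{thm:thin}
Let $G$ be a subgraph of a $\kappa$-thin graph, with average degree $d$. Then $f(G)\ge d/(24\kappa)$.
\end{theorem}

The path is produced by Algorithm~\ref{alg:swap}. Its last stage is the \emph{loop erasure} of a trail $x_0,\dots,x_L$, defined as follows. Start with $i=0$, and let $i'$ be the largest index with $x_{i'}=x_i$. Discard the steps from $x_i$ to $x_{i'}$. If $i'=L$, stop. Otherwise keep the step from $x_{i'}$ to $x_{i'+1}$, and repeat with $i=i'+1$.

\begin{algorithm}[ht]
\caption{Randomized Increasing Path}\label{alg:swap}
\begin{algorithmic}[1]
\REQUIRE A graph $G$ with edge-ordering $e_1,\dots,e_m$, and a probability $\eps$
\ENSURE An increasing path in $G$
\STATE Place one token on each vertex of $G$
\FOR{$t=1$ to $m$}
\STATE Toss an independent coin that shows heads with probability $\eps$
\STATE On heads, exchange the tokens on the endpoints of $e_t$
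\ENDFOR
\STATE Choose a token uniformly at random
\RETURN the loop erasure of its trail
\end{algorithmic}
\end{algorithm}

Call the step from $x_{s-1}$ to $x_s$ a \emph{cut step} if $\{x_0,\dots,x_{s-1}\}$ and $\{x_s,\dots,x_L\}$ are disjoint.

\begin{lemma}\label{lem:erase}
The loop erasure of an increasing trail is an increasing path that contains every cut step.
\end{lemma}

\begin{proof}
The kept steps form a walk, and they occur in their original order. Each of them leaves a vertex to which the trail never returns, so the walk is an increasing path. A discarded step lies between two occurrences of one vertex, and so it is not a cut step.
\end{proof}

We now define the local quantity. Time $t$ means the moment after $e_1,\dots,e_t$ have been processed. For vertices $b,u$ of $G$ and $0\le t\le m$, let
\begin{align*}
a^b_t(u)&=\Pr[\text{the token on $u$ at time $t$ is on $b$ at some time in }\{0,\dots,t\}],\\
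h^b_t(u)&=\Pr[\text{the token on $u$ at time $t$ is on $b$ at some time in }\{t,\dots,m\}].
\end{align*}
The \emph{collision count} of $b$ is
\begin{equation}\label{eq:R}
R(b)=\sum_{t=1}^m\ \sum_{(u,v):\,e_t=\{u,v\}} a^b_{t-1}(u)\,h^b_t(v),
\end{equation}
where the inner sum is over the two orientations of $e_t$.

\begin{lemma}\label{lem:average}
For every edge-ordered graph $G$, the path returned by Algorithm~\ref{alg:swap} has expected length at least
\[
\frac{\eps}{|V(G)|}\sum_{b\in V(G)}\bigl(\deg(b)-R(b)\bigr).
\]
\end{lemma}

\begin{proof}
The expected total number of steps made by all tokens is $2\eps m=\eps\sum_b\deg(b)$.

Fix $t$ and an orientation $(u,v)$ of $e_t$. Let $A$ be the set of vertices occupied at times $0,\dots,t-1$ by the token that is on $u$ at time $t-1$. Let $F$ be the set of vertices occupied at times $t,\dots,m$ by the token that is on $v$ at time $t$. A step from $u$ to $v$ along $e_t$ occurs exactly when coin $t$ shows heads. In that case it is a cut step exactly when $A\cap F=\varnothing$.

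The set $A$ is determined by the coins before $t$, and $F$ by the coins after $t$. Hence $A$, $F$ and coin $t$ are independent. The probability that the step occurs and is not a cut step is therefore at most
\[
\eps\sum_{b}\Pr[b\in A]\Pr[b\in F]=\eps\sum_b a^b_{t-1}(u)\,h^b_t(v).
\]
Summing over $t$ and $(u,v)$, the expected number of steps that are not cut steps is at most $\eps\sum_bR(b)$. Now apply Lemma~\ref{lem:erase} and average over the $|V(G)|$ tokens.
\end{proof}

A linear bound follows as soon as $R(b)/\deg(b)$ is bounded away from $1$ for some fixed $\eps>0$. This is the content of the next lemma.

\begin{lemma}\label{lem:local}
Let $G$ be a subgraph of a $\kappa$-thin graph, and let $\eps=1/(16\kappa)$. For every edge-ordering of $G$ and every vertex $b$, we have $R(b)\le\deg(b)/3$.
\end{lemma}

By Lemmas~\ref{lem:average} and~\ref{lem:local}, the expected length of the output is at least $\frac{1}{16\kappa}\cdot\frac23\,d=\frac{d}{24\kappa}$. This proves Theorems~\ref{thm:thin} and~\ref{thm:lower}. Corollary~\ref{cor:limit} also follows. By Lemma~\ref{lem:subadd} and Fekete's lemma, $f(Q_d)/d$ converges to its infimum, and by Theorems~\ref{thm:upper} and~\ref{thm:lower} the limit lies in $[1/24,3/4]$. It remains to prove Lemma~\ref{lem:local}.

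\subsection{Bounding the collision count}\label{sec:energy}

Throughout this subsection, $G$ is an edge-ordered subgraph of a $\kappa$-thin graph $H$, and $\eps=1/(16\kappa)$. We fix a vertex $b$ of $G$, write $k$ for its degree in $G$, and omit the superscript $b$. We call $a_t(u)$ the \emph{value} of $u$ at time $t$.

The value of $b$ is always $1$, and all other values start at $0$. Conditioning on coin $t$ shows that, if $e_t=\{x,y\}$ and $x\ne b$, then
\begin{equation}\label{eq:update}
a_t(x)=a_{t-1}(x)+\eps\bigl(a_{t-1}(y)-a_{t-1}(x)\bigr).
\end{equation}
Vertices outside $e_t$ keep their values. This is a pairwise averaging process \citep[compare][]{AL} with a source at $b$.

The \emph{level} $r(u)$ of a vertex is its distance from $b$ in $H$. Since $H$ is bipartite, each edge $e$ of $G$ has a \emph{lower} endpoint at some level $j_e$ and an \emph{upper} endpoint at level $j_e+1$. Let $p_e$ and $q_e$ be the values of the lower and upper endpoints just before $e$ is processed, and put $\delta_e=|p_e-q_e|$. Let $E_0$ be the set of the $k$ edges at $b$, and let $E_+$ be the set of all other edges of $G$. Then $j_e=0$ and $p_e=1$ for $e\in E_0$, while $j_e\ge1$ for $e\in E_+$. Define
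\[
P=\sum_{e\in E_+}p_e^2,\qquad
Q=\sum_{e\in E_0\cup E_+}q_e^2,\qquad
D=\sum_{e\in E_+}j_e^2\delta_e^2,\qquad
Y=\sum_{e\in E_0}q_e .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\sum_{e\in E_+}j_eq_e\delta_e\le\sqrt{QD}
\qquad\text{and}\qquad
Y\le\sqrt{kQ}.
\end{equation}

The first of our two inequalities is of Hardy type. A vertex can acquire a large value only through differences along its edges, and thinness limits how often that value is counted in $Q$.

\begin{lemma}\label{lem:hardy}
$\sqrt Q\le\frac5{32}\sqrt D$.
\end{lemma}

\begin{proof}
Let $g\in E_+$. By \eqref{eq:update}, processing $g$ can raise the value of at most one vertex, namely the endpoint $u_g$ with the smaller value. (In case of a tie, let $u_g$ be either endpoint.) This value rises from $z=\min(p_g,q_g)$ to $z+\eps\delta_g$. Since $z\le q_g$, its square rises by at most
\[
\rho_g=2\eps q_g\delta_g+\eps^2\delta_g^2 .
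\]

Now let $e$ be any edge of $G$, with upper endpoint $u$. The value of $u$ starts at $0$, so $q_e^2$ is the sum of the changes in its square caused by the edges at $u$ that precede $e$. All these edges lie in $E_+$. Indeed, if $u$ is adjacent to $b$, then $u$ has level $1$ and $e$ itself is the edge $\{b,u\}$. Consequently
\begin{equation}\label{eq:charge}
q_e^2\le\sum_{g\in E_+\setminus\{e\}:\ u_g=u}\rho_g .
\end{equation}

We count how often a given $\rho_g$ appears when \eqref{eq:charge} is summed over $e$. It appears once for each edge $e\ne g$ whose upper endpoint is $u_g$. There are two cases.
\begin{itemize}
\item If $u_g$ is the lower endpoint of $g$, it has level $j_g\ge1$. By thinness there are at most $1+\kappa(j_g-1)\le\kappa j_g$ such edges.
\item If $u_g$ is the upper endpoint of $g$, it has level $j_g+1$. It is then the upper endpoint of at most $1+\kappa j_g$ edges, one of which is $g$. Again there are at most $\kappa j_g$ such edges.
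\end{itemize}
Using \eqref{eq:cs}, $j_g\le j_g^2$, $\kappa\eps=1/16$ and $\eps\le1/16$, we obtain
\[
Q\le\sum_{g\in E_+}\kappa j_g\rho_g
\le2\kappa\eps\sqrt{QD}+\kappa\eps^2D
\le\frac18\sqrt{QD}+\frac{D}{256}.
\]
Completing the square gives $\bigl(\sqrt Q-\sqrt D/16\bigr)^2\le 2D/256$. Hence
\[
\sqrt Q\le\frac{1+\sqrt2}{16}\sqrt D\le\frac5{32}\sqrt D. \qedhere
\]
\end{proof}

The second inequality is a weighted energy estimate. Averaging across a difference uses up energy, and the only source is $b$.

\begin{lemma}\label{lem:energy}
$2D\le6\sqrt{QD}+5\eps D+2Y+\eps k$.
\end{lemma}

\begin{proof}
Let $W_t=\sum_{u\in V(G)}r(u)^2a_t(u)^2$. Then $W_0=0$ and $W_m\ge0$. Consider the edge $e=e_t$, and drop the subscript $e$ from $j,p,q,\delta$.

If $e\in E_0$, only the upper endpoint changes, and it has level $1$. So
\[
W_t-W_{t-1}=2\eps q(1-q)+\eps^2(1-q)^2\le2\eps q+\eps^2 .
\]
If $e\in E_+$, the lower value becomes $p-\eps(p-q)$ and the upper value becomes $q+\eps(p-q)$. So
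\begin{align*}
W_t-W_{t-1}
&=j^2\bigl(-2\eps p(p-q)+\eps^2\delta^2\bigr)+(j+1)^2\bigl(2\eps q(p-q)+\eps^2\delta^2\bigr)\\
&=-2\eps j^2\delta^2+2\eps(2j+1)\,q(p-q)+\eps^2\bigl(j^2+(j+1)^2\bigr)\delta^2\\
&\le-2\eps j^2\delta^2+6\eps jq\delta+5\eps^2j^2\delta^2,
\end{align*}
where the last line uses $j\ge1$. Summing over $t$ and applying \eqref{eq:cs},
\[
0\le W_m-W_0\le-2\eps D+6\eps\sqrt{QD}+5\eps^2D+2\eps Y+\eps^2k .
\]
Dividing by $\eps$ gives the claim.
\end{proof}

Together, the two inequalities bound $P$, $Q$ and $Y$ in terms of $k$ alone.

\begin{lemma}\label{lem:bounds}
We have $\sqrt P\le\frac7{10}\sqrt k$, $\sqrt Q\le\frac3{32}\sqrt k$ and $Y\le\frac3{32}k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:hardy} and \eqref{eq:cs} give $6\sqrt{QD}\le\frac{15}{16}D$ and $2Y\le\frac5{16}\sqrt{kD}$. Substituting these and $\eps\le1/16$ into Lemma~\ref{lem:energy} yields
\[
12D\le5\sqrt{kD}+k .
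\]
If $\sqrt k<\frac53\sqrt D$, the right-hand side is less than $\bigl(\frac{25}{3}+\frac{25}{9}\bigr)D=\frac{100}{9}D$, which is impossible. Hence $\sqrt D\le\frac35\sqrt k$.

Lemma~\ref{lem:hardy} now gives the bound on $Q$, and \eqref{eq:cs} gives the bound on $Y$. Finally, $p_e\le q_e+j_e\delta_e$ for $e\in E_+$. By the triangle inequality for the Euclidean norm,
\[
\sqrt P\le\sqrt Q+\sqrt D\le\Bigl(\frac3{32}+\frac35\Bigr)\sqrt k\le\frac7{10}\sqrt k . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We first observe that $h$ is the process $a$ run backwards. We have $h_t(b)=1$ for all $t$, and $h_m(u)=0$ for $u\ne b$. If $e_t=\{x,y\}$ and $x\ne b$, conditioning on coin $t$ gives
\[
h_{t-1}(x)=h_t(x)+\eps\bigl(h_t(y)-h_t(x)\bigr),
\]
while $h_{t-1}(u)=h_t(u)$ for $u\notin e_t$. Comparing with \eqref{eq:update}, we see that $h_m,h_{m-1},\dots,h_0$ is the sequence of values for the reversed ordering $e_m,\dots,e_1$.

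Mark the quantities belonging to the reversed ordering with a tilde. For $e=e_t$, the numbers $\tilde p_e$ and $\tilde q_e$ are then the values of $h_t$ at the lower and upper endpoints of $e$. Lemma~\ref{lem:bounds} holds for every ordering, so it applies to $\tilde P,\tilde Q,\tilde Y$ as well. The two orientations of $e$ contribute $p_e\tilde q_e+q_e\tilde p_e$ to \eqref{eq:R}, and $p_e=\tilde p_e=1$ for $e\in E_0$. Therefore
\begin{align*}
R(b)&=Y+\tilde Y+\sum_{e\in E_+}\bigl(p_e\tilde q_e+q_e\tilde p_e\bigr)\\
&\le Y+\tilde Y+\sqrt{P\tilde Q}+\sqrt{Q\tilde P}\\
&\le 2\cdot\frac3{32}\Bigl(1+\frac7{10}\Bigr)k=\frac{51}{160}\,k\le\frac k3 . \qedhere
\end{align*}
\end{proof}

\subsection{Other product graphs}\label{sec:other}

Theorem~\ref{thm:thin} gives a linear bound for any product of bounded-degree graphs, whether or not the factors are bipartite.

\begin{corollary}\label{cor:product}
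Let $\Delta\ge1$, and let $G$ be a subgraph of a Cartesian product of graphs that each have maximum degree at most $\Delta$. If $G$ has average degree $d$, then $f(G)\ge d/(48\Delta)$.
\end{corollary}

\begin{proof}
Two-color the vertices of each factor uniformly at random, and delete the monochromatic edges of the factors. Each edge of $G$ survives with probability $1/2$. For some outcome, the surviving graph has a component $G'$ of average degree at least $d/2$. This component lies in a product $H$ of connected bipartite graphs of maximum degree at most $\Delta$.

We check that $H$ is $\Delta$-thin. Let $b$ and $u$ be at distance $r\ge1$ in $H$. Suppose that they differ in $s$ factors, where their distances are $r_1,\dots,r_s\ge1$, so that $r=\sum_i r_i$. Within the $i$th of these factors, $u$ has one neighbor closer to $b$ if $r_i=1$, and at most $\Delta$ such neighbors otherwise. The total is at most
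\[
\sum_{i=1}^s\bigl(1+\Delta(r_i-1)\bigr)=s+\Delta(r-s)\le1+\Delta(r-1).
\]
Theorem~\ref{thm:thin} now gives $f(G)\ge f(G')\ge d/(48\Delta)$.
\end{proof}

By Vizing's theorem, the edges of a $d$-regular graph can be listed as $d+1$ consecutive matchings, so its altitude is at most $d+1$. Hence every $n$-dimensional torus has altitude $\Theta(n)$, uniformly in its side lengths. The same order holds for the Hamming graph $K_q^n$ with $q\ge2$ fixed.

\section{Conclusion}\label{sec:concl}

We have shown that $d/24\le f(Q_d)\le\lceil3d/4\rceil$. In the worst case, forbidding repeated vertices costs a constant fraction of the $d$ steps available to a trail, and it never costs more than a constant factor. The upper bound comes from one ordering of $Q_4$. The lower bound comes from averaging a local estimate that holds at every vertex under every ordering.

We have not determined the constant $c$ of Corollary~\ref{cor:limit}, and we made no serious attempt to optimize the value $1/24$. Since $c=\inf_d f(Q_d)/d$, any improved ordering of a single cube improves the upper bound asymptotically. The first open case is $Q_6$, where $f(Q_6)=4$ would give $c\le2/3$. Deciding it is a natural task for SAT solvers, using the symmetry breaking of \citet{KPSS}. It would also be interesting to know whether the linear growth allowed in the definition of thinness can be relaxed to polynomial growth.

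\end{document}
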